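\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\M}{\mathfrak M}
\newcommand{\La}{\mathfrak L}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\vin}[1]{\operatorname{i}(#1)}
\newcommand{\vout}[1]{\operatorname{o}(#1)}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
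\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{The lowest term of a Kac polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of vanishing at $q=0$ and the lowest coefficient of every Kac polynomial of a quiver with loops. This proves a conjecture of Hennecart. We deduce it from a constant term theorem for representations which are nilpotent along an arbitrary set of arrows. The latter contains a conjecture of G\"osmann, and is proved by hyperbolic restriction on quiver varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Kac polynomial $A_d(q)$ of a quiver counts absolutely indecomposable representations of dimension $d$ over $\F_q$. For a quiver without loops, Kac \cite{Kac1} conjectured that $A_d(0)$ is the multiplicity of the root $d$ in the corresponding Kac--Moody Lie algebra. This was proved by Crawley-Boevey and Van den Bergh \cite{CBV} for indivisible $d$, and by Hausel \cite{Ha2} in general.

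If the support of $d$ contains a loop, then $A_d(0)=0$, and one should ask for the first nonzero coefficient instead. Let $g_i$ be the number of loops at a vertex $i$. On the basis of computations, Hennecart \cite{He} conjectured that the order of vanishing of a nonzero $A_d(q)$ at $q=0$ does not depend on the other arrows, and is equal to
\[
  \sum_{i:\ g_i>0,\ d_i>0}\bigl(1+(g_i-1)d_i\bigr).
\]
We prove this conjecture and also identify the coefficient (Theorem~\ref{thm:lowest}). It is again a Kac--Moody root multiplicity, but for a quiver which depends on $d$. At each vertex $i$ with loops, one erases the loops, replaces $d_i$ by $1$, and takes $d_i$ copies of each edge joining $i$ to a loop free vertex.

The proof goes through nilpotent representations. Bozec, Schiffmann and Vasserot \cite{BSV} introduced two variants of the Kac polynomial. In the first one only the loops are required to act nilpotently. They showed that its constant term is a root multiplicity of Bozec's Lie algebra \cite{Boz}. In the second one the whole representation is nilpotent, and the meaning of the constant term was left open. G\"osmann \cite{Go} recently conjectured that it is a root multiplicity of a Borcherds algebra whose simple roots come from simple representations of the quiver. She proved this when all oriented cycles are made of loops, and when the Euler form is sufficiently negative.

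We impose nilpotency along an arbitrary set $N$ of arrows, and determine the constant term for every $N$ (Theorem~\ref{thm:constant}). The cases where $N$ is empty, the set of loops, and the set of all arrows are Kac's conjecture, the theorem of \cite{BSV}, and G\"osmann's conjecture respectively. It is announced in \cite{Go} that a proof of the last case will appear in joint work of G\"osmann and Hennecart. We have not seen that work, and claim no priority for this case.

Our main external input is the theorem of Davison, Hennecart and Schlegel Mejia \cite{DHS}, which describes the homology of stacks of modules over a preprojective algebra by a Lie algebra generated by intersection cohomology. Davison and Hennecart observed that it reduces G\"osmann's conjecture to a statement on generators of degree $0$; see \cite[\S6]{Go}. We compute these generators as a hyperbolic restriction in the sense of Braden \cite{Br}, using the fact that the relevant subvariety is at most half dimensional in each stratum. Estimates of this kind go back to Mirkovi\'c and Vilonen \cite{MV}. For quiver varieties with a $\C^*$-action preserving the symplectic form, see \cite{Na}. The actions used here scale the form.

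To pass to the usual Kac polynomial, we apply Theorem~\ref{thm:constant} to infinitely many auxiliary quivers, in which a vertex with loops is replaced by several vertices with one nilpotent loop each. Together they separate the contributions of the individual Jordan types in Hua's formula \cite{Hua}.

The second theorem also allows a nilpotency condition. There we assume that no oriented cycle in $N$ passes through a vertex carrying a loop outside $N$. This holds in the three cases above. Without it we determine only the constant term.

\subsection*{Notations}

For a partition $\lambda$, let $|\lambda|$ be its size, $\ell(\lambda)$ its length, and $m_k(\lambda)$ the number of its parts equal to $k$. We set
\[
  [\lambda,\mu]=\sum_{a,b}\min(\lambda_a,\mu_b),\qquad
  \gamma_\lambda=\prod_{k\ge1}\prod_{s=1}^{m_k(\lambda)}\frac{q^s}{q^s-1}.
\]
The pairing $[\lambda,\mu]$ is additive under unions of partitions. It is the dimension of the space of intertwiners between nilpotent matrices of Jordan types $\lambda$ and $\mu$. The centralizer of a nilpotent matrix of type $\lambda$ in the general linear group over $\F_q$ has order $q^{[\lambda,\lambda]}/\gamma_\lambda$.

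Let $\cO\subset\Q(q)$ be the ring of rational functions regular at $q=0$. The operator $\psi_l$ raises $q$ and all formal variables to the $l$-th power, and $\Exp f=\exp\sum_{l\ge1}\psi_l(f)/l$.

Cohomology has rational coefficients, and weights are understood in the sense of mixed Hodge modules \cite{Sa}. We put $\LL=H^*_c(\C)$, which has degree and weight $2$. For an irreducible variety of dimension $2p$, the intersection complex $IC$ is normalized so that it is $\Q[2p](p)$ on the smooth locus. It is self-dual and pure of weight $0$. A graded mixed Hodge structure is {\it pure\/} if its degree $k$ part has weight $k$ for all $k$.

\section{Kac polynomials}\label{sec:count}

In this section we write down the counting formulas which we need. The arguments are those of \cite{Hua,Mo,BSV}. We include them because our nilpotency condition is more general.

\subsection{Quivers}\label{subsec:quiver}

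Let $Q=(I,\Omega)$ be a finite quiver. Loops and multiple arrows are allowed. An arrow $h$ goes from $\vout h$ to $\vin h$. Let $\alpha_i\in\Z^I$ be the coordinate vectors, and set
\begin{gather*}
  \langle d,e\rangle=\sum_{i\in I}d_ie_i-\sum_{h\in\Omega}d_{\vout h}e_{\vin h},\\
  (d,e)=\langle d,e\rangle+\langle e,d\rangle,\qquad p(d)=1-\langle d,d\rangle.
\end{gather*}
We regard $\supp d$ as a full subquiver of $Q$.

The Weyl group $W$ is generated by the reflections $d\mapsto d-(d,\alpha_i)\alpha_i$ at loop free vertices $i$. The {\it fundamental region\/} consists of the nonzero $d\in\Z_{\ge0}^I$ with connected support such that $(d,\alpha_i)\le0$ for all loop free $i$. By Kac's theorem \cite{Kac1}, the dimension vector of an absolutely indecomposable representation is $W$-conjugate either to some $\alpha_i$ with $i$ loop free, or to an element of the fundamental region.

Fix a subset $N\subset\Omega$ and put $Q_N=(I,N)$. A representation of $Q$ is {\it $N$-nilpotent\/} if all sufficiently long paths in $Q_N$ act by zero. This property is stable under subobjects, quotients and extensions, and is insensitive to field extensions. Let $A^N_d(q)=A^N_{Q,d}(q)$ be the number of isomorphism classes of absolutely indecomposable $N$-nilpotent representations of dimension $d$ over $\F_q$. Thus $A^\emptyset_d=A_d$. We write
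\[
  A^N=\sum_{d\neq0}A^N_d(q)z^d,\qquad z^d=\prod_i z_i^{d_i}.
\]

Let $\Rep(Q,d)$ be the space of representations of dimension $d$, with the action of $G_d=\prod_i\GL(d_i)$. Its cotangent bundle consists of pairs $(x,y)$, where $y_h$ goes in the direction opposite to $x_h$. The moment map is $\mu_d(x,y)=\sum_h[x_h,y_h]$, and points of $\mu_d^{-1}(0)$ are modules over the preprojective algebra $\Pi$. Let $X_d\subset\mu_d^{-1}(0)$ be the closed subscheme where $x$ is $N$-nilpotent. It is defined over $\Z$ by the vanishing of all paths of length $\sum_i d_i$ in $Q_N$.

\subsection{Generating functions}

Let $\Nil x$ be the set of nilpotent endomorphisms of a representation $x$.

\begin{Lemma}\label{lem:exp}
Let $x$ run over the isomorphism classes of $N$-nilpotent representations over $\F_q$. Then
\begin{align}
  \sum_{x}\frac{|\Nil x|}{|\Aut x|}z^{\dim x}
   &=\Exp\Bigl(\frac{A^N}{q-1}\Bigr),\label{eq:nil}\\
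  \sum_d q^{\langle d,d\rangle}\frac{|X_d(\F_q)|}{|G_d(\F_q)|}z^d
   &=\Exp\Bigl(\frac{qA^N}{q-1}\Bigr).\label{eq:moment}
\end{align}
\end{Lemma}

\begin{proof}
The fiber of $X_d\to\Rep(Q,d)$ over an $N$-nilpotent point $x$ is the annihilator of the image of the infinitesimal action of $G_d$ at $x$. It has dimension $\dim\End x-\langle d,d\rangle$. Hence the left side of \eqref{eq:moment} is $\sum_x z^{\dim x}|\End x|/|\Aut x|$.

Write $x=\bigoplus x_a^{\oplus n_a}$ with distinct indecomposables $x_a$, and let $q_a$ be the cardinality of the residue field of $\End x_a$. An endomorphism is invertible or nilpotent if and only if it is so modulo the radical. There are $q^{n^2-n}$ nilpotent $n\times n$ matrices over $\F_q$. Therefore
\[
  \frac{|\End x|}{|\Aut x|}=\prod_a\frac{q_a^{n_a^2}}{|\GL(n_a,\F_{q_a})|},\qquad
  \frac{|\Nil x|}{|\Aut x|}=\prod_a\frac{q_a^{n_a^2-n_a}}{|\GL(n_a,\F_{q_a})|}.
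\]
We sum over each $n_a$ by Euler's identity
\[
  \sum_{n\ge0}\frac{q^{n^2-n}}{|\GL(n,\F_q)|}u^n=\exp\sum_{l\ge1}\frac{u^l}{l(q^l-1)}.
\]
Let $a_{r,d}$ be the number of $N$-nilpotent indecomposables of dimension $rd$ with residue field $\F_{q^r}$. By Galois descent they correspond to Frobenius orbits of size $r$ of $N$-nilpotent indecomposables of dimension $d$ over $\overline\F_q$. Hence $\sum_{r\mid m}ra_{r,d}=A^N_d(q^m)$. The logarithm of the left side of \eqref{eq:nil} is thus
\[
  \sum_{d,r,l}\frac{a_{r,d}\,z^{lrd}}{l(q^{lr}-1)}=\sum_{d,m}\frac{A^N_d(q^m)z^{md}}{m(q^m-1)}.
\]
The computation for \eqref{eq:moment} is the same, with an extra factor $q^{lr}=q^m$.
\end{proof}

\subsection{Hua's formula}

Let $\nu(d)$ be the proportion of nilpotent points in $\Rep(Q_N,d)$ over $\F_q$. It is a rational function of $q$. Indeed, a nilpotent representation $V$ determines the flag $V=V^0\supset V^1\supset\cdots$ with $V^{k+1}=\sum_{h\in N}x_h(V^k)$. Representations with a given flag are those which send each $V^k$ into $V^{k+1}$ and induce surjections
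\[
  \bigoplus_{h\in N,\ \vin h=i}(V^k/V^{k+1})_{\vout h}\to(V^{k+1}/V^{k+2})_i.
\]
Both flags and such representations are counted by polynomials in $q$.

For a tuple $\pi=(\pi^i)_{i\in I}$ of partitions, put $|\pi|=(|\pi^i|)_i$, $m_k(\pi)=(m_k(\pi^i))_i$ and
\[
  H_Q(\pi)=\prod_{h\in\Omega}q^{[\pi^{\vout h},\pi^{\vin h}]}
  \prod_{i\in I}q^{-[\pi^i,\pi^i]}\gamma_{\pi^i}\prod_{k\ge1}\nu(m_k(\pi)).
\]

\begin{Proposition}\label{prop:hua}
We have
\begin{equation}\label{eq:hua}
  P_Q:=\sum_\pi H_Q(\pi)z^{|\pi|}=\Exp\Bigl(\frac{A^N}{q-1}\Bigr).
\end{equation}
The numbers $A^N_d(q)$ and $|X_d(\F_q)|$ are polynomials in $q$, and the coefficients of $P_Q$ are in $\cO$.
\end{Proposition}

\begin{proof}
The left side of \eqref{eq:nil} counts pairs $(x,\theta)$ with $\theta\in\Nil x$, divided by $|G_d(\F_q)|$. Fix a nilpotent $\theta$ of type $\pi$ on an $I$-graded space $V$. Representations $x$ commuting with $\theta$ form a vector space of dimension $\sum_h[\pi^{\vout h},\pi^{\vin h}]$. Such an $x$ induces a representation $x^{(k)}$ on
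\[
  (\Ker\theta\cap\Ima\theta^{k-1})/(\Ker\theta\cap\Ima\theta^k),
\]
a space of dimension $m_k(\pi)$. The linear map $x\mapsto(x^{(k)})_k$ is surjective, as one sees from block diagonal matrices. The map $\theta^{a-1}$ identifies $\Ker\theta^a/\Ker\theta^{a-1}$ with $\Ker\theta\cap\Ima\theta^{a-1}$. So $x$ is an iterated extension of the $x^{(k)}$, and is $N$-nilpotent if and only if all of them are. The proportion of such $x$ is $\prod_k\nu(m_k(\pi))$. Dividing by the order of the centralizer of $\theta$, we get \eqref{eq:hua}.

By \eqref{eq:hua} and \eqref{eq:moment}, $A^N_d(q)$ and $|X_d(\F_q)|$ are rational functions of $q$. They take integer values at all prime powers, and hence are polynomials. The last assertion follows from the right side of \eqref{eq:hua}.
\end{proof}

\section{Hyperbolic restriction}\label{sec:hyp}

In this section varieties are over $\C$.

\subsection{Strata}\label{subsec:strata}

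Let $M_d=\mu_d^{-1}(0)/\!\!/G_d$, with the reduced structure. It parametrizes semisimple $\Pi$-modules of dimension $d$. Let $\Sigma$ be the set of dimension vectors of simple $\Pi$-modules.

A point of $M_d$ has {\it type\/} $\tau=(k_1,d^1;\dots;k_r,d^r)$ if it is the sum of distinct simple modules of dimensions $d^a$ with multiplicities $k_a$. We use the following results of Crawley-Boevey (\cite[\S1]{CB1} and \cite[\S4]{CB2}).
\begin{itemize}
\item If the set $M_\tau$ of points of type $\tau$ is nonempty, it is a locally closed subvariety of dimension $2\sum_a p(d^a)$.
\item If $d\in\Sigma$, then $M_d$ is irreducible of dimension $2p(d)$, and simple modules form a smooth dense open subset $M_d^{\mathrm s}$.
\item The analytic germ of $M_d$ at a point depends only on the type of the point.
\end{itemize}

Let $Z_d=\Rep(Q_N,d)/\!\!/G_d$. Forgetting all $y_h$, and all $x_h$ with $h\notin N$, gives a morphism
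\[
  r\colon M_d\to Z_d.
\]
Extension by zero is a section of $r$. We regard $Z_d$ as a closed subvariety of $M_d$ by this section. Let $S_d=r^{-1}(0)$. It consists of semisimple $\Pi$-modules which are $N$-nilpotent, and its inverse image in $\mu_d^{-1}(0)$ is $X_d$. The inclusions of $Z_d$ and $S_d$ into $M_d$ are denoted by $i_Z$ and $i_S$.

Let $\Sigma^N$ be the set of dimension vectors $d$ of simple representations of $Q_N$ such that all arrows of $\supp d$ belong to $N$. Extension by zero shows that $\Sigma^N\subset\Sigma$.

\begin{Lemma}\label{lem:half}
\textup{(1)} We have $2\dim(Z_d\cap M_\tau)\le\dim M_\tau$ for every $\tau$.

\textup{(2)} Let $d\in\Sigma$. Then $Z_d\cap M_d^{\mathrm s}$ is irreducible or empty. It has dimension $p(d)$ if and only if $d\in\Sigma^N$.
\end{Lemma}

\begin{proof}
Simple representations of $Q_N$ of dimension $e$ form an open subset of $\Rep(Q_N,e)$, on which $G_e/\C^*$ acts freely with closed orbits. If it is nonempty, the quotient is irreducible of dimension
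\[
  p(e)-\sum_{h\notin N}e_{\vout h}e_{\vin h}.
\]
This gives (2). The simple summands of a point of $Z_d$ are simple representations of $Q_N$. Hence $Z_d\cap M_\tau$ is contained in the image of the product of these quotients for $e=d^1,\dots,d^r$. This gives (1).
\end{proof}

\subsection{Two $\C^*$-actions}

For $d\in\Sigma$ let $IC$ be the intersection complex of $M_d$, and set
\[
  E_d=H^*(S_d,i_S^!IC).
\]
Its degree $k$ part is denoted by $E_d^k$.

\begin{Lemma}\label{lem:pure}
We have an isomorphism $E_d\cong H^*_c(Z_d,i_Z^*IC)$ of graded mixed Hodge structures, and both sides are pure.
\end{Lemma}

\begin{proof}
We use the contraction principle (see \cite{Br}). Suppose that a $\C^*$-action on an affine variety contracts it to a closed subvariety, with inclusion $i$ and retraction $r$. Then the adjunction morphisms $i^!K\to r_!K$ and $r_*K\to i^*K$ are isomorphisms for every equivariant complex $K$.

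Give weights $(0,2)$ to $(x_h,y_h)$ for $h\in N$, and weights $(1,1)$ for $h\notin N$. The moment map is homogeneous of weight $2$, so we get a $\C^*$-action on $M_d$. It contracts $M_d$ to $Z_d$, and the retraction is $r$. Hence $i_Z^!IC\cong r_!IC$.

Next give weight $1$ to all $x_h$ and $y_h$. This action preserves $Z_d$ and contracts it to $0$. The complex $i_Z^!IC$ is equivariant, so its global cohomology is its stalk at $0$. By base change we obtain
\[
  H^*(Z_d,i_Z^!IC)\cong(i_Z^!IC)_0\cong(r_!IC)_0\cong H^*_c(S_d,i_S^*IC).
\]
These morphisms are defined for mixed Hodge modules. Taking duals gives the asserted isomorphism. In degree $k$, the group $E_d$ has weights $\ge k$, while $H^*_c(Z_d,i_Z^*IC)$ has weights $\le k$.
\end{proof}

\subsection{The degree zero part}

\begin{Proposition}\label{prop:top}
Let $d\in\Sigma$. Then $E_d^k=0$ for $k>0$. The space $E^0_d$ is one dimensional if $d\in\Sigma^N$, and is zero otherwise.
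\end{Proposition}

\begin{proof}
Put $Z^{\mathrm s}=Z_d\cap M_d^{\mathrm s}$ and $Z'=Z_d\setminus Z^{\mathrm s}$. Suppose that the cohomology sheaf $\mathcal H^b(IC)$ is nonzero at a point of a stratum $M_\tau\ne M_d^{\mathrm s}$. The germs of $M_d$ at points of $M_\tau$ are all isomorphic, so it is nonzero at every point of $M_\tau$. The support condition for $IC$ then gives $\dim M_\tau<-b$. By Lemma~\ref{lem:half}(1), the support of $\mathcal H^b(IC)|_{Z'}$ has dimension less than $-b/2$. Therefore $H^a_c(Z',\mathcal H^b(IC))=0$ for $a+b\ge0$, and
\[
  H^k_c(Z',IC)=0\qquad\text{for }k\ge0.
\]

On the open part we have
\[
  H^k_c(Z^{\mathrm s},IC)=H_c^{k+2p(d)}(Z^{\mathrm s})(p(d)).
\]
By Lemma~\ref{lem:half} this vanishes for $k>0$. For $k=0$ it is one dimensional of weight $0$ if $d\in\Sigma^N$, and vanishes otherwise.

The first assertion now follows from Lemma~\ref{lem:pure} and the long exact sequence for $Z^{\mathrm s}\subset Z_d\supset Z'$. In degree $0$ this sequence reads
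\[
  H^{-1}_c(Z',IC)\to H^0_c(Z^{\mathrm s},IC)\to E^0_d\to0.
\]
The first term has weights $\le-1$, so the first map is zero.
\end{proof}

\section{The constant term}\label{sec:constant}

\subsection{A Borcherds algebra}\label{subsec:borcherds}

Let $\Phi^{\mathrm{re}}$ be the set of $\alpha_i$ with $i$ loop free in $Q$. Let $\Phi^{\mathrm{im}}$ be the set of nonzero $d\in\Z^I_{\ge0}$ satisfying the following conditions:
\begin{subequations}\label{eq:cond}
\begin{align}
  &\text{all arrows of $\supp d$ belong to $N$},\label{eq:conda}\\
  &\text{$\supp d$ is strongly connected},\label{eq:condb}\\
  &\text{$\langle d,\alpha_i\rangle\le0$ and $\langle\alpha_i,d\rangle\le0$ for all $i\in I$}.\label{eq:condc}
\end{align}
\end{subequations}
The inequalities are automatic for $i\notin\supp d$. Put $\Phi=\Phi^{\mathrm{re}}\sqcup\Phi^{\mathrm{im}}$. We define $\fn=\fn(Q,N)$ to be the $\Z^I$-graded Lie algebra with one generator $f_d$ of degree $d$ for each $d\in\Phi$, and relations
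\begin{equation}\label{eq:serre}
\begin{aligned}
  &[f_d,f_e]=0&&\text{if $(d,e)=0$},\\
  &(\ad f_d)^{1-(d,e)}f_e=0&&\text{if $d\in\Phi^{\mathrm{re}}$ and $e\ne d$}.
\end{aligned}
\end{equation}
For $N=\Omega$ this is the Lie algebra introduced in \cite[\S3]{Go}. The next lemma is due to G\"osmann in that case \cite[\S5]{Go}.

\begin{Lemma}\label{lem:phi}
The elements of $\Phi$ are, without repetition, the elements of $\Sigma^N$ and the vectors $ld$ with $d\in\Sigma^N$, $p(d)=1$ and $l\ge2$.
\end{Lemma}

\begin{proof}
Both lists consist of vectors satisfying \eqref{eq:conda}. By Le Bruyn and Procesi \cite[Theorem~4]{LP}, such a vector $d$ is in $\Sigma^N$ exactly in the following cases:
\begin{itemize}
\item $d\in\Phi^{\mathrm{re}}$;
\item $\supp d$ is an oriented cycle, possibly a single loop, and $d$ is equal to $1$ on it;
\item $\supp d$ is not an oriented cycle, and \eqref{eq:condb} and \eqref{eq:condc} hold.
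\end{itemize}
On an oriented cycle, \eqref{eq:condc} means that $d$ is constant. So it remains to check that $p(d)=1$ holds exactly in the second case.

We have $p(d)=0$ in the first case and $p(d)=1$ in the second. Suppose that $p(d)=1$ in the third. Then \eqref{eq:condc} forces $d_i=\sum_{\vin h=i}d_{\vout h}$ on the support. Within the support, a vertex with minimal $d_i$ has only one incoming arrow, and this arrow comes from a vertex with the same value. By \eqref{eq:condb} every vertex is of this kind. So the support is an oriented cycle, a contradiction.
\end{proof}

By \eqref{eq:condc} we have $(d,e)\le0$ for $d,e\in\Phi$, unless $d=e\in\Phi^{\mathrm{re}}$. Thus $\fn$ is the positive part of a Borcherds algebra with Weyl group $W$. We will use its denominator identity \cite{Bor,Ju}, specialized to the $\Z^I$-grading:
\begin{equation}\label{eq:denom}
  \prod_{d}(1-z^d)^{\dim\fn_d}
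  =\sum_{w\in W}\sum_{T}(-1)^{\ell(w)+|T|}z^{\rho-w\rho+w(\beta_T)}.
\end{equation}
Here $T$ runs over finite subsets of $\Phi^{\mathrm{im}}$ whose distinct elements are orthogonal, $\beta_T$ is the sum of the elements of $T$, and $\rho-w\rho$ is the sum of the positive real roots made negative by $w^{-1}$.

\subsection{Review of \cite{DHS}}\label{subsec:DHS}

We have defined $E_d$ for $d\in\Sigma$. If $d\in\Sigma$, $p(d)=1$ and $l\ge2$, we put $E_{ld}=E_d$. For all other vectors we put $E_d=0$. Note that $E_d=\Q$ for $d\in\Phi^{\mathrm{re}}$.

Let $\fb=\bigoplus_d\fb_d$ be the Lie algebra generated by $\bigoplus_dE_d$, subject to the relations \eqref{eq:serre} with $f_d$, $f_e$ replaced by arbitrary elements of $E_d$, $E_e$. Lie algebras and symmetric algebras are taken here in graded mixed Hodge structures, with the usual sign rule for the cohomological degree.

\begin{Theorem}[{\cite{DHS}}]\label{thm:DHS}
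There is an isomorphism of graded mixed Hodge structures, compatible with the $\Z^I$-gradings,
\[
  \bigoplus_d H^*_c([X_d/G_d])^\vee\otimes\LL^{-\langle d,d\rangle}
  \cong\Sym\bigl(\fb\otimes H^*(B\C^*)\bigr).
\]
\end{Theorem}

This is the PBW theorem for a Serre subcategory of $\Pi$-modules \cite[Corollary~1.8]{DHS}, applied to $N$-nilpotent modules. In that paper the generators of degree $ld$ are defined from the direct image of $IC$ under the finite morphism $M_d\to M_{ld}$, $x\mapsto x^{\oplus l}$. The inverse image of $S_{ld}$ is $S_d$, so base change identifies them with $E_d$.

\subsection{The theorem}

\begin{Theorem}\label{thm:constant}
For any quiver $Q$, any set of arrows $N$ and any $d\ne0$, we have
\[
  A^N_d(0)=\dim\fn(Q,N)_d.
\]
\end{Theorem}

\begin{proof}
For a graded mixed Hodge structure $V$, put
\[
  \chi(V)=\sum_{k,m}(-1)^k\dim(\operatorname{Gr}^W_mV^k)\,q^{-m/2}.
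\]
The scheme $X_d$ has polynomial point count by Proposition~\ref{prop:hua}. By Katz's theorem \cite{Katz}, its counting polynomial is $\chi(H^*_c(X_d)^\vee)$. As $G_d$ is connected, passing to the quotient stack divides this by $|G_d(\F_q)|$, the quotient being expanded in $q^{-1}$. So $\chi$ sends the left side of Theorem~\ref{thm:DHS} to the left side of \eqref{eq:moment}. It sends the right side to
\[
  \Exp\Bigl(\frac1{1-q^{-1}}\sum_d\chi(\fb_d)z^d\Bigr).
\]
Hence $A^N_d(q)=\chi(\fb_d)$.

The generators of $\fb$ are pure by Lemma~\ref{lem:pure}, so $\fb$ is pure. Thus there is no cancellation in $\chi(\fb_d)$. Since $A^N_d$ is a polynomial in $q$, the odd part of $\fb$ vanishes, and
\begin{equation}\label{eq:graded}
  A^N_d(q)=\sum_{k\ge0}\dim\fb_d^{-2k}\,q^k.
\end{equation}

By Proposition~\ref{prop:top}, all generators have cohomological degree $\le0$. The relations are homogeneous. Therefore $\fb^0$ is presented by the generators of degree $0$ and the relations among them. By Proposition~\ref{prop:top} and Lemma~\ref{lem:phi}, $E_d^0$ is one dimensional for $d\in\Phi$ and zero otherwise. So $\fb^0\cong\fn(Q,N)$.
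\end{proof}

\begin{Remark}
Let $N$ be an oriented cycle with two vertices, and $d=(1,1)$. If there are no other arrows, then $A^N_d=2$, and $\fn_d$ has the basis $[f_{\alpha_1},f_{\alpha_2}]$, $f_d$. If there is one more arrow between the two vertices, then $A^N_d=2q+1$. The generator $f_d$ has disappeared because of \eqref{eq:conda}.
\end{Remark}

\section{Quivers with loops}\label{sec:lowest}

\subsection{The lowest term}

We fix $d\ne0$ and remove the vertices outside its support, so that $d_i>0$ for all $i$. Let $J$ be the set of vertices carrying a loop which is not in $N$, and put $I'=I\setminus J$. We assume that
\begin{equation}\label{eq:assume}
  \text{no oriented cycle of $Q_N$ passes through a vertex in $J$}.
\end{equation}
In particular, none of the $g_j$ loops at $j\in J$ is in $N$. The assumption is vacuous for the usual Kac polynomial.

Removing from $N$ the arrows which lie on no oriented cycle of $Q_N$ does not change the notion of $N$-nilpotency, since a path uses each of them at most once. So we may and do assume that no arrow in $N$ is incident to $J$.

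For distinct vertices $i$, $j$, let $c_{ij}$ be the number of arrows joining them in either direction. Let $Q^\flat$ be the quiver obtained from $Q$ by erasing the loops at all $j\in J$, and replacing each arrow between $j\in J$ and $I'$ by $d_j$ copies of it. Define $d^\flat$ by $d^\flat_j=1$ for $j\in J$ and $d^\flat_i=d_i$ for $i\in I'$. Finally put
\[
  \kappa(d)=\sum_{j\in J}\bigl(1+(g_j-1)d_j\bigr).
\]

\begin{Theorem}\label{thm:lowest}
Assume \eqref{eq:assume}.

\textup{(1)} We have
\[
  A^N_d(q)\equiv q^{\kappa(d)}\dim\fn(Q^\flat,N)_{d^\flat}\pmod{q^{\kappa(d)+1}}.
\]

\textup{(2)} If $A^N_d\ne0$, then $\fn(Q^\flat,N)_{d^\flat}\neq0$. Hence the order of vanishing of $A^N_d$ at $q=0$ is exactly $\kappa(d)$.
\end{Theorem}

When $N=\emptyset$, the quiver $Q^\flat$ has no loops, and $\fn(Q^\flat,\emptyset)$ is the positive part of its Kac--Moody Lie algebra. This is the statement given in the introduction.

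\subsection{Fixing Jordan types}

Let $Q'$ be the full subquiver on $I'$, and $z'=(z_i)_{i\in I'}$. For a tuple $\bl=(\lambda^j)_{j\in J}$ of arbitrary partitions we define
\[
  F(\bl)=\sum_{\pi=(\pi^i)_{i\in I'}}H_{Q'}(\pi)\,z^{|\pi|}
  \prod_{i\in I',\,j\in J}q^{c_{ij}[\pi^i,\lambda^j]}\ \in\ \Q(q)[[z']].
\]
Choose an order on $J$. Then Hua's formula \eqref{eq:hua} takes the form
\begin{equation}\label{eq:split}
  P_Q=\sum_{\bl}F(\bl)\prod_{j<j'}q^{c_{jj'}[\lambda^j,\lambda^{j'}]}
  \prod_{j\in J}q^{(g_j-1)[\lambda^j,\lambda^j]}\gamma_{\lambda^j}z_j^{|\lambda^j|}.
\end{equation}
Individual terms of $F(\bl)$ may have poles at $q=0$, coming from loop free vertices. The main point is that these poles cancel for each $\bl$ separately.

\begin{Proposition}\label{prop:F}
We have $F(\bl)\in\cO[[z']]$. Its value at $q=0$ depends only on the sizes $|\lambda^j|$.
\end{Proposition}

\begin{proof}
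Consider the polynomial ring $R=\cO[t_{j,n}\mid j\in J,\ n\ge1]$. For a partition $\lambda$, let $t_{j,\lambda}=\prod_at_{j,\lambda_a}$. The monomials $\prod_jt_{j,\lambda^j}$ form a basis of $R$, so we can regard $F$ as an $\cO$-linear map $R\to\Q(q)[[z']]$. Set
\[
  k_{j,n}=\sum_{|\lambda|=n}q^{-\ell(\lambda)}\gamma_\lambda\,t_{j,\lambda}.
\]
The coefficient of $t_{j,\lambda}$ has order $\sum_a\binom{m_a(\lambda)}2$ at $q=0$. Hence $k_{j,n}\in R$ and
\begin{equation}\label{eq:strict}
  k_{j,n}\equiv\sum_{\substack{|\lambda|=n\\ \lambda\text{ has distinct parts}}}
  (-1)^{\ell(\lambda)}t_{j,\lambda}\pmod q.
\end{equation}
The coefficient of $t_{j,n}$ is the unit $1/(q-1)$, and the other terms involve only $t_{j,m}$ with $m<n$. Therefore the $k_{j,n}$ generate $R$ as an $\cO$-algebra.

Take a monomial $k=k_{j_1,n_1}\cdots k_{j_s,n_s}$ in these generators. Form a quiver $\widehat Q$ by adding to $Q'$ new vertices $u=1,\dots,s$. The vertex $u$ has one loop, and $c_{ij_u}$ arrows to each $i\in I'$. Let $\widehat N$ be the union of $N$ and the new loops. For a single loop we have $\nu(m)=q^{-m}$. So a partition $\lambda$ placed at $u$ contributes the factor
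\[
  q^{-\ell(\lambda)}\gamma_\lambda\prod_{i\in I'}q^{c_{ij_u}[\pi^i,\lambda]}
\]
to $H_{\widehat Q}$. By the additivity of $[\ ,\ ]$ under unions,
\begin{equation}\label{eq:aux}
  F(k)=\text{the coefficient of $z_1^{n_1}\cdots z_s^{n_s}$ in $P_{\widehat Q}$}.
\end{equation}
This lies in $\cO[[z']]$ by Proposition~\ref{prop:hua}. The monomials $k$ span $R$, so the first assertion follows.

By \eqref{eq:hua} and Theorem~\ref{thm:constant}, the value of $P_{\widehat Q}$ at $q=0$ is the product \eqref{eq:denom} for $\fn(\widehat Q,\widehat N)$. The arrows from new vertices to $I'$ are not in $\widehat N$. Therefore $\Phi^{\mathrm{im}}$ for $\widehat Q$ consists of $\Phi^{\mathrm{im}}$ for $Q'$ and the vectors $l\alpha_u$ with $l\ge1$. The latter are mutually orthogonal. The Weyl group is that of $Q'$, and does not change the coordinates at new vertices.

Put $\beta=\sum_un_u\alpha_u$. A set $T$ contributing to the coefficient \eqref{eq:aux} consists of a partition of $n_u$ into distinct parts for each $u$, and a set $T'$ for $Q'$ which is orthogonal to all $\alpha_u$. The pairings involved are nonpositive, so the last condition is equivalent to $T'\perp\beta$. Thus
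\[
  F(k)|_{q=0}=D\cdot\prod_{u=1}^s\
  \sum_{\substack{|\lambda|=n_u\\ \lambda\text{ has distinct parts}}}(-1)^{\ell(\lambda)},
\]
where
\[
  D=\sum_{w\in W}\sum_{T'\perp\beta}(-1)^{\ell(w)+|T'|}
  z^{\rho-w\rho+w(\beta_{T'})+w\beta-\beta}\ \in\ \Z[[z']].
\]
The series $D$ depends on $\beta$ only through the numbers $(\beta,\alpha_i)$ for $i\in I'$. These are determined by the vector $\mathbf n=(\sum_{u:\,j_u=j}n_u)_{j\in J}$. We write $D=D(\mathbf n)$.

Now consider the linear map on $R/qR$ which sends $\prod_jt_{j,\lambda^j}$ to $D((|\lambda^j|)_j)$. By \eqref{eq:strict}, it agrees with $F|_{q=0}$ on every monomial $k$. So the two maps are equal.
\end{proof}

\subsection{The coefficient}

We prove Theorem~\ref{thm:lowest}(1). If $J=\emptyset$, it is Theorem~\ref{thm:constant}. So assume $J\ne\emptyset$.

Call $K\subset J$ {\it independent\/} if $c_{jj'}=0$ for all distinct $j,j'\in K$. Let $\bl_K$ be the tuple whose $j$-th entry is the one part partition $(d_j)$ for $j\in K$, and is empty for $j\notin K$. Let $\eta_j$ $(j\in J)$ be commuting variables with $\eta_j^2=0$, and put $\eta^K=\prod_{j\in K}\eta_j$.

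\begin{Lemma}\label{lem:log}
The polynomial $A^N_d$ is divisible by $q^{\kappa(d)}$. Its coefficient of $q^{\kappa(d)}$ is equal to the coefficient of $\eta^J\prod_{i\in I'}z_i^{d_i}$ in
\begin{equation}\label{eq:log}
  -\log\sum_{K\ \mathrm{independent}}(-1)^{|K|}\,F(\bl_K)|_{q=0}\ \eta^K.
\end{equation}
\end{Lemma}

\begin{proof}
Substitute $z_j=q^{1-g_j}\zeta_j$ for $j\in J$. This commutes with the operators $\psi_l$. In \eqref{eq:split}, the last factor attached to $\lambda=\lambda^j$ becomes
\[
  q^{(g_j-1)([\lambda,\lambda]-|\lambda|)}\gamma_\lambda\,\zeta_j^{|\lambda|}.
\]
It is divisible by $q^{\ell(\lambda)}$, because $[\lambda,\lambda]\ge|\lambda|$. For $\lambda=(n)$ it is $q\zeta_j^n/(q-1)$. All other factors in \eqref{eq:split} are regular at $q=0$ by Proposition~\ref{prop:F}.

Expand $\log P_Q$ in powers of $P_Q-1$. A product of terms of \eqref{eq:split} is divisible by $q^L$, where $L$ is the total number of parts in all the partitions $\lambda^j$ involved. Hence in $\log P_Q$, the coefficient of a monomial containing every $\zeta_j$ is divisible by $q^{|J|}$.

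Consider the monomial $\prod_{j\in J}\zeta_j^{d_j}\prod_{i\in I'}z_i^{d_i}$. Modulo $q^{|J|+1}$, only products with $L=|J|$ contribute to its coefficient. Their factors are indexed by tuples $\bl_K$ with disjoint sets $K$ covering $J$. Each $K$ must also be independent, since otherwise $q^{c_{jj'}[\lambda^j,\lambda^{j'}]}$ gives another factor $q$. Modulo $q^{|J|+1}$, the coefficient is therefore $-q^{|J|}$ times the coefficient of \eqref{eq:log} in the statement.

On the other hand, M\"obius inversion of \eqref{eq:hua} gives
\[
  \frac{A^N}{q-1}=\sum_{l\ge1}\frac{\mu(l)}l\,\psi_l(\log P_Q),
\]
with the M\"obius function $\mu(l)$. The coefficient of our monomial on the left is $q^{|J|-\kappa(d)}A^N_d(q)/(q-1)$. On the right, the term with $l\ge2$ contributes a multiple of $q^{l|J|}$, and hence of $q^{|J|+1}$. Both assertions follow.
\end{proof}

Let $Q^\sharp$ be the quiver obtained from $Q^\flat$ by putting back one loop at each $j\in J$. We apply Lemma~\ref{lem:log} to $(Q^\sharp,N,d^\flat)$. The quiver $Q'$ and the independent sets are the same as for $Q$. Since
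\[
  c_{ij}d_j\,[\pi^i,(1)]=c_{ij}\,[\pi^i,(1^{d_j})],
\]
the only change in \eqref{eq:log} is that each partition $(d_j)$ is replaced by $(1^{d_j})$. By Proposition~\ref{prop:F} this has no effect. So the coefficient of $q^{\kappa(d)}$ in $A^N_{Q,d}$ is the coefficient of $q^{|J|}$ in $A^N_{Q^\sharp,d^\flat}$.

In dimension $d^\flat$, the loops of $Q^\sharp$ at $J$ act by scalars. They are invariant under change of basis and impose no condition on endomorphisms. Hence
\[
  A^N_{Q^\sharp,d^\flat}(q)=q^{|J|}A^N_{Q^\flat,d^\flat}(q).
\]
Now Theorem~\ref{thm:constant} for $Q^\flat$ finishes the proof of (1).

\subsection{Nonvanishing}

We prove Theorem~\ref{thm:lowest}(2), allowing $J=\emptyset$ again. Let $N^\sharp$ be the union of $N$ and the loops of $Q^\sharp$ at $J$. A nilpotent scalar is zero, so $A^{N^\sharp}_{Q^\sharp,d^\flat}=A^N_{Q^\flat,d^\flat}$. By Theorem~\ref{thm:constant}, it is enough to show that $\fn(Q^\sharp,N^\sharp)_{d^\flat}\ne0$.

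All loops of $Q^\sharp$ belong to $N^\sharp$. Hence the set $\Phi$ for $(Q^\sharp,N^\sharp)$ contains $\alpha_i$ for every vertex $i$, and all its positive multiples if $i$ has a loop.

The quivers $Q$ and $Q^\sharp$ have the same loop free vertices and the same Weyl group. For a vector $e$ with $e_j=d_j$ for all $j\in J$, define $e^\flat$ by replacing these coordinates by $1$. For a loop free vertex $i$, the pairing $(e,\alpha_i)$ in $Q$ equals $(e^\flat,\alpha_i)$ in $Q^\sharp$. So $e\mapsto e^\flat$ commutes with $W$. It also preserves the support and its connectedness.

Suppose that $A^N_d\ne0$. By Kac's theorem for $Q$ and the previous paragraph, there is $w\in W$ such that $b=w(d^\flat)$ is in $\Phi^{\mathrm{re}}$ or in the fundamental region of $Q^\sharp$. If $b$ is supported at one vertex, it belongs to $\Phi$, so it is a simple root. Otherwise we use the description of imaginary roots of a Borcherds algebra \cite[\S11.13]{Kac2}. It says that a nonnegative integral combination of simple roots is a root if its support is connected and has at least two elements, and it pairs nonpositively with all real simple roots. This applies to $b=\sum_ib_i\alpha_i$.

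In either case $b$ is the degree of a root. The set of roots is $W$-invariant, so $d^\flat$ is also the degree of a root, necessarily a positive one. This completes the proof of Theorem~\ref{thm:lowest}.

\subsection{Cohomology of quiver varieties}

We take $N=\emptyset$ in this subsection. For any dimension vector $d$, we define $\kappa(d)$, $Q^\flat$ and $d^\flat$ after restricting to the support.

Let $\M(d,\mathbf w)$ be the smooth Nakajima quiver variety with framing $\mathbf w\ne0$, and let $\La(d,\mathbf w)$ be the fiber over $0$ of its projective morphism to the affine quotient. Let $Q_{\mathbf w}$ be the quiver obtained by adding a vertex $\infty$ with $w_i$ arrows to each $i$. If $Q$ has no loops, then $\La(d,\mathbf w)$ is lagrangian. In general its dimension is as follows.

\begin{Corollary}
If $\M(d,\mathbf w)$ is nonempty, then
\[
  \dim\La(d,\mathbf w)=\tfrac12\dim\M(d,\mathbf w)-\kappa(d).
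\]
The number of irreducible components of this dimension is the multiplicity of the root $(d,1)^\flat$ in the Kac--Moody Lie algebra of $(Q_{\mathbf w})^\flat$.
\end{Corollary}

\begin{proof}
Put $2p=\dim\M(d,\mathbf w)$. The odd cohomology of $\M(d,\mathbf w)$ vanishes, and
\[
  \sum_k\dim H^{2k}(\M(d,\mathbf w))\,q^{p-k}=A_{Q_{\mathbf w},(d,1)}(q).
\]
See \cite{CBV}; for quivers with loops, combine \cite[Theorem~5]{Ha1} with \eqref{eq:hua}. The variety $\La(d,\mathbf w)$ is projective and homotopy equivalent to $\M(d,\mathbf w)$. Its highest nonzero cohomology group is in degree $2\dim\La(d,\mathbf w)$, and has a basis indexed by the components of maximal dimension. Now apply Theorem~\ref{thm:lowest}.
\end{proof}

For the Jordan quiver with $d=n$ and $\mathbf w=r$, this recovers the fact that the punctual Quot scheme has dimension $rn-1$ and only one component of that dimension.

We also get a vanishing range for the singular varieties $M_d$. We index intersection cohomology so that it starts in degree $0$.

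\begin{Corollary}
Let $d\in\Sigma$, and suppose that $\supp d$ has at least two vertices. Then $IH^k(M_d)=0$ for $k\ge\dim M_d-2\kappa(d)$.
\end{Corollary}

\begin{proof}
As $N=\emptyset$, we have $S_d=M_d$ and $E_d^k=IH^{k+\dim M_d}(M_d)$. The generators $E_d$ inject into $\fb/[\fb,\fb]$. By \eqref{eq:graded} and Theorem~\ref{thm:lowest}, each $\fb_e$ vanishes in degrees above $-2\kappa(e)$. So it is enough to show that $\fb_d^{-2\kappa(d)}$ is spanned by brackets.

Let $j\in J$. By the same results, the part of $\fb_{d_j\alpha_j}$ of degree $-2\kappa(d_j\alpha_j)$ is one dimensional. It is spanned by a generator $f_j$, since $\kappa(a\alpha_j)+\kappa(b\alpha_j)=\kappa((a+b)\alpha_j)+1$ for $a,b>0$.

Consider the subalgebra generated by these $f_j$ and the $E_{\alpha_i}$ with $i\in I'$. Extend its generators to a homogeneous basis of $\bigoplus_eE_e$. Sending the other basis elements to zero respects the relations. Hence the subalgebra is presented by the relations \eqref{eq:serre} among its own generators. These are the relations of $\fn(Q^\flat,\emptyset)$, apart from some which have degree at least two in one $f_j$.

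The component of dimension vector $d$ is linear in each $f_j$, so it is isomorphic to $\fn(Q^\flat,\emptyset)_{d^\flat}$. It lies in $\fb_d^{-2\kappa(d)}$, and fills this space by Theorem~\ref{thm:lowest}(1). It consists of sums of brackets, because $\supp d$ has at least two vertices.
\end{proof}

\end{document}
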